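\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Recovering Finite-Range Explanatory Structures from Unordered Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how much of a microscopic model can be recovered when only the multiset of $N$ measurement outcomes is recorded. The models are the minimizers of relative entropy under constraints on patterns of at most $r+1$ consecutive labels, drawn from an alphabet of size $q$. For all $q\ge2$, $r\ge1$ and $N\ge18q^{6r}$, we prove that the law of the multiset determines almost every such model up to reflection. For binary labels, the distribution of one integer thus fixes an interaction of any given finite range. It follows that large deviation selection from repeated unordered observations recovers the ordered law, with exponentially small error probability and with no prescribed macroscopic value. The reflection ambiguity, the exceptional set and the exponential growth of $N$ with $r$ cannot be removed.
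\end{abstract}

\maketitle

\section{Introduction}

Counting is often easier than ordering. An apparatus may report how often each outcome occurred and keep no record of which outcomes were neighbors. Ichiki~\cite{Ichiki} proposed to treat order in this situation as a hypothesis, selected by minimizing relative entropy~\cite{Jaynes}. In that scheme an order-dependent observable $M$ and its macroscopic value $m$ are supplied in advance. The mechanism is illustrated with a binary nearest-neighbor observable, and no guarantee is given that the selected explanation is correct. This leaves a question:
\emph{Do unordered observations determine the explanatory model itself?}

We show that they do, up to reflection, for almost every model of any given finite range on any finite alphabet.

The closest earlier result is due to Pemmasani~\cite{Pemmasani}, who classifies the continuous-time Markov chains with a given law of occupation times. Generically at most time reversal is undetermined, and the results carry over to discrete time when the count laws are known for all $N$. That classification also covers nongeneric chains, but it requires a separate count for every state, because it rests on recovering all principal minors of the generator~\cite{Loewy}. A model with memory $r$ has $q^r$ states and only $q$ counts, so the individual minors are not observed. Our theorem treats every memory length and uses one discrete sample size.

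Other work starts from different data or has a different aim. Finite-range couplings can be computed from ordered correlations~\cite{GT}. Pollicott and Weiss~\cite{PW} study what the temperature dependence of the free energy reveals about a potential. Estimation methods for chains observed without their order appear in Refs.~\cite{RFN,HS}.

Our proof uses the zeros of eigenvectors on a spectral variety, as in inverse spectral theory~\cite{vMM}. The data give the union of two sets of zeros, one from each end of the chain, and these must be separated. A similar factorization problem underlies phase retrieval~\cite{BS}.

Section~\ref{s2} describes the observations. Section~\ref{s3} defines the models and states the main theorem. Section~\ref{s4} converts the data into two polynomials. Section~\ref{s5} recovers the model and derives the selection principle. Section~\ref{s6} supplies two steps special to binary labels, and Sec.~\ref{s7} discusses the limits of the result.

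\section{Unordered Observation and Reference Measure}\label{s2}

Labels lie in $\mathcal X=\{0,\dots,q-1\}$, with $q\ge2$. As in Ref.~\cite{Ichiki}, the reference measure is a product $Q(x)=\prod_i\pi(x_i)$, and we take $\pi>0$. From a sequence $x\in\mathcal X^N$ the observer retains only its multiset $\omega\in\Omega_N=\mathcal X^N/S_N$. If $x$ has law $P$, we write $\bar P$ for the law of $\omega$.

Permuting the positions does not change $\bar P$. In particular, the laws proportional to
\[
Q(x)\exp[J\,M(x_{\sigma(1)},\dots,x_{\sigma(N)})],\qquad \sigma\in S_N,
\]
all give the same probability to each multiset. The likelihood of $\omega$ therefore cannot prefer one $\sigma$ to another.

We take the hypothesis to be the ordered law $P$. Once $P$ is known, $\ln(P/Q)$ gives the explanatory observable up to normalization, expectations give its macroscopic values, and $P(x\,|\,\omega)$ ranks the arrangements of any observed multiset.

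\section{Finite-Range Explanatory Structures}\label{s3}

\subsection{Models from pattern constraints}

Fix $r\ge1$ and $N>r$. Let $M_s(x)$ count the occurrences of the word $s$ in $x$. Minimizing the relative entropy $D_{\rm KL}(P\|Q)$ with the expectations of all $M_s$, $|s|\le r+1$, fixed at values attainable by a positive law gives
\begin{equation}\label{gibbs}
P(x)\propto Q(x)\exp\sum_{|s|\le r+1}J_sM_s(x).
\end{equation}
Call this family $\mathcal M$. It consists exactly of the laws
\begin{multline}\label{weight}
P_\theta(x)\propto\alpha(x_1\cdots x_r)\prod_{i=1}^{N-r}w(x_i\cdots x_{i+r})\\
\times\beta(x_{N-r+1}\cdots x_N),
\end{multline}
where $\theta=(\alpha,w,\beta)$ has positive entries. To pass from \eqref{gibbs} to \eqref{weight}, put each factor that starts at a position $i\le N-r$ into $w$, and put the others into $\beta$. Conversely, the indicators that $x$ starts or ends with $u\in\mathcal X^r$ are $M_u-\sum_aM_{au}$ and $M_u-\sum_aM_{ua}$.

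\subsection{Symmetries}

Put $V=\mathcal X^r$ and $k=q^r$. Regard a word of length $r+1$ as an edge from its prefix $u\in V$ to its suffix $v\in V$. This defines the de Bruijn graph. Let $W$ be its $k\times k$ adjacency matrix with edge weights $w$.

The law $P_\theta$ is unchanged if $\alpha$, $w$ or $\beta$ is multiplied by a constant. It is also unchanged by a \emph{gauge transformation}
\[
(\alpha,W,\beta)\mapsto(X^{-1}\alpha,\,XWX^{-1},\,X\beta),
\]
with $X$ diagonal and invertible.

The \emph{reflection} $\theta^R$ is obtained by reversing all words and exchanging $\alpha$ and $\beta$. The law $P_{\theta^R}$ is that of the reversed sequence, so $\bar P_{\theta^R}=\bar P_\theta$.

\subsection{Identifiability}

The theorem refers to \emph{regular} weights $w$, defined in Sec.~\ref{s4}. All weights outside the zero set of a nonzero polynomial are regular.

\begin{theorem}\label{main}
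Let $q\ge2$ and $r\ge1$. Let $w>0$ be regular and let $\alpha>0$ be arbitrary. For Lebesgue almost every $\beta>0$, the model $\theta=(\alpha,w,\beta)$ has the following property. If $N\ge18q^{6r}$ and $P'\in\mathcal M$ satisfies $\bar P'=\bar P_\theta$ at this one sample size, then
\[
P'=P_\theta\quad\text{or}\quad P'=P_{\theta^R}.
\]
\end{theorem}

No genericity is required of $P'$. Regularity is invariant under the symmetries above, so the roles of $\alpha$ and $\beta$ may be exchanged. By the Perron--Frobenius theorem, scaling and a gauge transformation make any positive $w$ stochastic, so almost every stochastic $w$ is regular. Taking $\beta=1$ shows that the conclusion also holds for almost every Markov chain of order $r$ with almost every initial distribution.

\section{Transfer Matrices as an Inference Tool}\label{s4}

From now on the entries of $\theta$ may be any nonzero complex numbers. ``Generic'' means outside a proper algebraic subset. Primes mark objects belonging to a second model $\theta'$.

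We use Bertini's theorem in the following form~\cite{Jouanolou}. If a morphism from an irreducible complex variety to projective space has image of dimension at least two, then the preimage of a generic hyperplane is irreducible and reduced.

\subsection{Spectral data}

Introduce variables $z=(z_0,\dots,z_{q-1})$ and write $z^u=\prod_iz_{u_i}$. Let $\Pi_a$ project onto the states whose last letter is $a$, and set
\[
T(z)=\sum_az_aW\Pi_a,\qquad \alpha(z)_u=\alpha_uz^u .
\]
Up to a constant factor, the generating function of $\bar P_\theta$ is
\[
Z_N(z)=\alpha(z)^{\mathsf T}T(z)^{N-r}\beta .
\]
Define the homogeneous polynomials
\[
D=\det(\lambda-T),\qquad H=\alpha(z)^{\mathsf T}\adj(\lambda-T)\,\beta .
\]
They satisfy
\begin{equation}\label{resolvent}
H/D=\sum_{j\ge0}\lambda^{-j-1}Z_{r+j}.
\end{equation}
Recall that $D(1,z)$ is a sum over collections of vertex-disjoint cycles, each cycle contributing as a factor minus the product of its entries of $T$.

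Near $z_a=0$ another basis is useful. Put $z_a=y_a^r$, $Y=\diag(y^u)$ and $G=\diag(\prod_{i=1}^ry_{u_i}^{\,i})$. Comparing entries gives
\begin{equation}\label{balanced}
GTG^{-1}=YW.
\end{equation}
When a letter $a$ is fixed, let $t=y_a$, let $\mathbb F$ be the algebraic closure of $\mathbb C(y_b:b\ne a)$, and let $\nu(u)$ be the number of letters $a$ in $u$.

\subsection{Regular weights}

We call $w$ \emph{regular} if the following conditions hold.

(R1) $D$ is irreducible and $\det W\ne0$.

(R2) The variety
\[
\Gamma=\{(z:\lambda)\in\mathbb P^q:\ D=0,\ \text{all }z_a\ne0\}
\]
is smooth outside a subset of codimension at least two in $\Gamma$.

(R3) For each letter $a$, the $k$ roots $\lambda$ of $D$ lie in $\mathbb F[[t]]$ and have distinct leading terms. Their orders in $t$ are the numbers $\nu(u)$, $u\in V$.

(R4) If $q=2$, only finitely many gauge classes of weights have the polynomial $D$. If also $r\ge2$, the curve $\Gamma$ has positive genus.

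Since $\det T=\det W\prod_az_a^{k/q}$, all four conditions depend only on $D$.

\begin{lemma}\label{regular}
Generic weights are regular.
\end{lemma}

\begin{proof}
To show that a Zariski open condition holds generically, one example suffices, and it may have zero weights.

(R1) Give weight one to a Hamiltonian cycle and to the loop at $0^r$, and weight zero to all other edges. Then $\det W\neq0$ and
\[
D(1,z)=1-z_0-(z_0\cdots z_{q-1})^{k/q}.
\]
This is irreducible by Eisenstein's criterion in $z_1$ at the prime $1-z_0$. Irreducibility is an open condition on forms of degree $k$.

(R2) The polynomial $f(w)=\det(1-W)$ has degree at most one in each variable. Write $w\cdot z$ for the edge weights of $T(z)$. A factorization of $f$ would factor $D(1,z)=f(w\cdot z)$ for generic $w$, so $f$ is irreducible.

The singular locus of $\{f=0\}$ has codimension at least three in the ambient space. This is known for irreducible multi-affine polynomials~\cite{BMW}, and the argument is short. Suppose it had a component of codimension two. For any variable $x$, write $f=xf_1+f_2$ with $f_1,f_2$ coprime and free of $x$. The component lies in $\{f_1=f_2=0\}$, so it is a component of that set and is invariant under translation in $x$. It cannot be invariant in every variable.

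When $\det W\ne0$, we have $\lambda\ne0$ on $\Gamma$. Hence $\Gamma$ is the fiber over $w$ of the variety $\{(w,z):f(w\cdot z)=0\}$, all coordinates being nonzero. The substitution $(w,z)\mapsto(w\cdot z,z)$ identifies this variety with an open subset of $\{f=0\}\times(\mathbb C^*)^q$. Its singular locus therefore meets a generic fiber in codimension at least two. The rest of that fiber is smooth by generic smoothness.

(R3) Partition $V$ into blocks $V_j=\{\nu=j\}$. Suppose that each principal submatrix $W_{\le j}$ on $\{\nu\le j\}$ is invertible. Let $U_j$ be the Schur complement of $W_{<j}$ in $W_{\le j}$, multiplied on the left by $\diag(y^u/t^j)_{u\in V_j}$.

Divide row $u$ of $ct^j-YW$ by $t^{\min(j,\nu(u))}$ and set $t=0$. The determinant becomes a nonzero multiple of
\[
c^{|\{\nu>j\}|}\det(c-U_j).
\]
If every $U_j$ has simple spectrum, Hensel's lemma gives (R3).

These conditions are open. For an example, keep only the edges $u\to u_2\cdots u_ru_1$, with a positive weight that is constant on each rotation orbit and differs between orbits. An orbit of size $p$ and weight $b$ contributes the eigenvalues $b\,y^u/t^j$ times the $p$th roots of unity. These are all distinct.

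Condition (R4) is proved in Sec.~\ref{s6a}.
\end{proof}

\subsection{One sample size suffices}

We use the theorem of Brownawell and Masser~\cite{BM}. Let $f_1+\dots+f_s=0$ be a relation between nonzero rational functions on a smooth projective complex curve of genus $g$. Suppose that no proper subsum vanishes and that all zeros and poles lie in a finite set $\Sigma$. Then the projective height, and hence the degree of each $f_i/f_j$, is at most
\begin{equation}\label{bm}
\tfrac12(s-1)(s-2)\bigl(|\Sigma|+\max(0,2g-2)\bigr).
\end{equation}
For an earlier application to linear recurrences, see Ref.~\cite{FP}.

\begin{lemma}\label{oneN}
Let $w$ be regular and $N\ge18k^6$. If $Z'_N$ is a nonzero multiple of $Z_N$, then $D'=D$ and $H'=H$ after $w'$ and $\beta'$ are multiplied by suitable constants.
\end{lemma}

\begin{proof}
Scale $\beta'$ so that $Z'_N=Z_N$, and put $n=N-r>17k^6$. Restrict $z$ to a generic line in $\mathbb P^{q-1}$. By Bertini's theorem, $D$ stays irreducible. The polynomials $\det T$, $\tr T=\sum_aw(a^{r+1})z_a$ and $\alpha(z)^{\mathsf T}\beta$ stay nonzero. The last is the leading coefficient of $H$ in $\lambda$.

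No two roots of $D$ have a constant ratio $c$. Otherwise irreducibility would make multiplication by $c$ permute the roots, and $\tr T\ne0$ would force $c=1$.

Consider the smooth projective curve of the splitting field of $DD'$, and let $\delta$ be its degree over the line. A nonzero homogeneous polynomial of degree $d$ in $z$ and the roots has $d\delta$ zeros on this curve. The cover branches only over the zeros of the discriminants of $D$ and of the square-free part of $D'$. There are at most $2k^2$ such points, so $2g-2\le2\delta k^2$.

By \eqref{resolvent}, $Z_N$ is the sum of the residues of $\lambda^nH/D$, and likewise for $Z'_N$. A zero root contributes nothing. If either denominator is $(\lambda-\mu)^mE(\lambda)$ with $\mu E(\mu)\ne0$, the residue at $\mu$ is $c_\mu\mu^n$, where
\[
c_\mu=\frac{\text{polynomial in $z$ and the roots}}{\mu^{m-1}E(\mu)^m}.
\]
Here the denominator has degree at most $mk-1$, and the numerator has degree greater by $r$. The residues belonging to $\theta$ are nonzero, since $D$ is irreducible and $\deg_\lambda H<k$.

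Discard any zero terms in $Z_N-Z'_N=0$. At most $2k$ terms remain. Let $\Sigma$ contain the zeros of their roots, numerators and denominators. Since $r\le k$, we have $|\Sigma|\le6\delta k^2$.

Choose a minimal vanishing subsum containing the term of a root $\lambda_1$ of $D$, and divide it by that term. By \eqref{bm}, every resulting function has degree at most $16\delta k^4$. A ratio of two coefficients $c_\mu$ has degree at most $3\delta k^2$. Thus every root $\mu$ in the subsum satisfies
\[
n\deg(\mu/\lambda_1)\le17\delta k^4 .
\]
The function $\mu/\lambda_1$ lies in a subfield of degree at most $k^2$ over the function field of the line. If it were nonconstant, its degree would be at least $\delta/k^2$, contrary to $n>17k^6$.

The subsum therefore contains a root $\zeta\lambda_1$ of $D'$, with $\zeta$ constant. Replace $(w',\beta')$ by $(w'/\zeta,\zeta^n\beta')$. Irreducibility gives $D'=D$ on the line. The subsum now has exactly two terms, so $H'(\lambda_1)=H(\lambda_1)$, and hence $H'=H$ on the line.

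For the original weights, $\zeta^k=\det W'/\det W$. So one of finitely many values of $\zeta$ works for a Zariski dense set of lines, and both identities hold everywhere.
\end{proof}

\section{Hypothesis Selection from Unordered Data}\label{s5}

Fix a regular $w$. Every $w'$ with $D'=D$ is then regular too, with the same $\Gamma$.

\subsection{Zeros of the boundary terms}

Set $z_0=1$ and $\Lambda=\mathbb C[z_1^{\pm1},\dots,z_{q-1}^{\pm1}]$. The coordinate ring of $\Gamma$ is $\mathcal A=\Lambda[\lambda]/(D)$. By (R2), its localization at each prime divisor $\mathfrak p$ is a discrete valuation ring. Divisors on $\Gamma$ are the same as divisors on its smooth part $\Gamma^\circ$.

Since $dD=\tr[\adj(\lambda-T)\,d(\lambda-T)]$, the adjugate is nonzero on $\Gamma^\circ$ and so has rank one there. Locally it equals $\rho\ell^{\mathsf T}$, where $\rho$ and $\ell$ are nowhere vanishing right and left eigenvectors.

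Make $\mathcal E=\Lambda^k$ an $\mathcal A$-module by letting $\lambda$ act as $T$. It is torsion free of rank one, because $D$ is irreducible of degree $k$. The map $x\mapsto\ell^{\mathsf T}x$ from $\mathcal E_{\mathfrak p}$ to $\mathcal A_{\mathfrak p}$ is linear and onto, so it is an isomorphism. In particular, $\ell^{\mathsf T}\beta$ is not identically zero for any $\beta\neq0$.

Let $\Delta(\theta)$ be the divisor of zeros of $\ell^{\mathsf T}\beta$. It depends only on $(w,\beta)$, and its multiplicities satisfy
\begin{equation}\label{module}
\mathcal A_{\mathfrak p}\beta=\mathfrak p^{\Delta_{\mathfrak p}(\theta)}\mathcal E_{\mathfrak p}.
\end{equation}

Let $K$ have entries $z^u$ in the positions $(u,\text{reverse of }u)$ and zeros elsewhere. Comparing entries gives $KT^R=T^{\mathsf T}K$ and $K\beta^R=\alpha(z)$. So $D^R=D$, and $\Delta(\theta^R)$ is the divisor of zeros of $\alpha(z)^{\mathsf T}\rho$. Also $H^R=H$, by \eqref{resolvent}. Since $H=(\alpha(z)^{\mathsf T}\rho)(\ell^{\mathsf T}\beta)$ on $\Gamma^\circ$, two models with the same $D$ and $H$ satisfy
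\begin{equation}\label{split}
\Delta(\theta)+\Delta(\theta^R)=\Delta(\theta')+\Delta(\theta'^R).
\end{equation}

\begin{lemma}\label{whole}
Fix $\alpha$. For $\beta$ outside a countable union of proper algebraic sets, every $\theta'$ with $D'=D$ and $H'=H$ satisfies
\[
\Delta(\theta')\ge\Delta(\theta)\quad\text{or}\quad\Delta(\theta'^R)\ge\Delta(\theta).
\]
\end{lemma}

\begin{proof}
The eigenvector equation gives $z_{v_r}/\lambda=\ell_v/(\ell^{\mathsf T}W)_v$ for every $v\in V$. Hence $\ell:\Gamma^\circ\to\mathbb P^{k-1}$ is birational onto its image. The divisor $\Delta(\theta)$ is the preimage of the hyperplane defined by $\beta$.

For $q\ge3$ and generic $\beta$, it is a prime divisor by Bertini's theorem. For $q=2$ and $r=1$, the target is $\mathbb P^1$, so it consists of at most one simple point. In both cases \eqref{split} gives the claim. The case $q=2$, $r\ge2$ is proved in Sec.~\ref{s6b}.
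\end{proof}

\subsection{From zeros to couplings}

Suppose that $D'=D$. There is a unique map $S$, linear over the fraction field of $\mathcal A$, from the span of $\mathcal E$ to that of $\mathcal E'$ with $S\beta=\beta'$. Explicitly,
\[
S=C'C^{-1},\qquad C=(\beta,T\beta,\dots,T^{k-1}\beta).
\]
Its entries are rational functions of $z$, homogeneous of degree zero, and $ST=T'S$. We must show that this change of basis does not depend on $z$.

\begin{lemma}\label{diagonal}
Let $W',W''$ be de Bruijn matrices with nonzero edge weights. If a constant invertible matrix $X$ commutes with every $\Pi_a$ and $XW'=W''X$, then $X$ is diagonal.
\end{lemma}

\begin{proof}
For either matrix $W$, the product $\Pi_{u_1}W\Pi_{u_2}\cdots W\Pi_{u_r}$ has exactly one nonzero column, namely column $u$. Its kernel is a coordinate hyperplane. So $X$ preserves every coordinate hyperplane.
\end{proof}

\begin{lemma}\label{countable}
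Fix a divisor $A$ on $\Gamma$. Let $\beta,w',\beta'$ vary subject to $D'=D$ and $\Delta(\theta')=\Delta(\theta)+A$. Only countably many matrices $S$ arise, up to left multiplication by constant diagonal matrices.
\end{lemma}

\begin{proof}
\emph{Step 1: eigenbases at $y_a=0$.} Fix $a$. We show that $\mathbb F[[t]]^k$ has a basis of eigenvectors of $YW'$ whenever $D'=D$.

Let $m=|\{\nu\le j\}|$. By (R3), the $m$th elementary symmetric function of the roots has order exactly $\sum_{\nu(u)\le j}\nu(u)$. It also equals
\[
\sum_{|I|=m}\det W'_I\prod_{u\in I}y^u ,
\]
where only $I=\{\nu\le j\}$ can contribute at that order. So every $W'_{\le j}$ is invertible.

For a root $ct^j+\cdots$, scale an eigenvector $x\in\mathbb F[[t]]^k$ so that its reduction $\bar x$ modulo $t$ is nonzero. The eigenvalue equation gives $\bar x_u=0$ for $\nu(u)>j$ and $(W'\bar x)_u=0$ for $\nu(u)<j$. Since $W'_{<j}$ is invertible, the restriction of $\bar x$ to $V_j$ is nonzero. The remaining rows say that it is an eigenvector, with eigenvalue $c$, of the matrix $U'_j$ defined as in Lemma~\ref{regular}.

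For each $j$ the values $c$ are distinct. The vectors $\bar x$ thus form a block triangular matrix with invertible diagonal blocks, and the vectors $x$ are a basis.

\emph{Step 2: integer invariants.} By \eqref{balanced}, $GSG^{-1}$ sends each basis eigenvector of $YW$ to a multiple of the corresponding one of $YW'$. Record the order in $t$ of this multiple, for every root and every letter. This gives a point of $\mathbb Z^{qk}$.

Let $S_1$ and $S_2$, with target weights $w'$ and $w''$, give the same point. It suffices to prove that $S_2S_1^{-1}$ is constant and diagonal.

By \eqref{module},
\[
S_1\mathcal E_{\mathfrak p}=\mathfrak p^{A_{\mathfrak p}}\mathcal E'_{\mathfrak p},\qquad
S_2\mathcal E_{\mathfrak p}=\mathfrak p^{A_{\mathfrak p}}\mathcal E''_{\mathfrak p}.
\]
So $S_2S_1^{-1}$ maps $\mathcal E'_{\mathfrak p}$ onto $\mathcal E''_{\mathfrak p}$ for every $\mathfrak p$. Intersecting over the primes above a prime divisor of $\Lambda$ shows that its entries have no pole along that divisor. They therefore lie in $\Lambda$.

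Hence $X=GS_2S_1^{-1}G^{-1}$ is a Laurent polynomial in $y$, homogeneous of degree zero. For each $a$, it sends one basis of $\mathbb F[[t]]^k$ to unit multiples of another. It thus contains no negative power of any $y_a$, and so it is constant.

\emph{Step 3: $X$ is diagonal.} We have $XYW'=YW''X$. Setting all $y_a=1$ gives $XW'=W''X$. Since $W'$ is invertible, $X$ commutes with $Y$. Therefore
\[
X\,(YW'Y^{-1})=(YW''Y^{-1})\,X .
\]
Conjugation by $Y$ multiplies an edge with first letter $a$ and last letter $b$ by $y_a/y_b$. For $a\ne b$, the coefficient of $y_a/y_b$ in either bracket has its nonzero entries exactly at $(au,ub)$, $u\in\mathcal X^{r-1}$. Its kernel is $\ker\Pi_b$.

So $X$ preserves every $\ker\Pi_b$, and it commutes with every $\Pi_b$. By Lemma~\ref{diagonal} it is diagonal. It then commutes with $G$, which gives $S_2=XS_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
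The divisor $\Delta(\theta^R)$ is fixed by $(w,\alpha)$. Apply Lemma~\ref{countable} to the finitely many $A$ with $0\le A\le\Delta(\theta^R)$. This gives a countable list of representatives $S_i$, independent of $\beta$.

For each nonconstant $S_i$, the vectors $\beta$ for which $S_i(z)\beta$ is constant form a proper linear subspace. Exclude these subspaces and the sets in Lemma~\ref{whole}. The excluded real vectors form a null set that does not depend on $N$.

Now let $\bar P_{\theta'}=\bar P_\theta$. By Lemma~\ref{oneN} we may assume $D'=D$ and $H'=H$. By Lemma~\ref{whole} and \eqref{split}, after reflecting $\theta'$ if necessary,
\[
\Delta(\theta')=\Delta(\theta)+A,\qquad0\le A\le\Delta(\theta^R).
\]
Thus $S$ is a constant diagonal multiple of some $S_i$. Since $S\beta=\beta'$ is constant, our choice of $\beta$ forces $S$ to be constant.

The identity $ST=T'S$ gives $SW\Pi_a=W'\Pi_aS$. Summing over $a$ gives $SW=W'S$, and cancelling $W'$ then gives $S\Pi_a=\Pi_aS$. By Lemma~\ref{diagonal}, $S$ is diagonal.

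Finally, \eqref{resolvent} gives $\alpha'(z)^{\mathsf T}C'=\alpha(z)^{\mathsf T}C$, so $\alpha'=S^{-1}\alpha$. Hence $\theta'$ is a gauge transform of $\theta$.
\end{proof}

\subsection{Selection by large deviations}

Suppose that $L$ independent multisets are drawn from $\bar P_\theta$, and let $P_{\rm emp}$ be their empirical law. By Sanov's theorem, the hypothesis that makes these data most typical is
\begin{equation}\label{select}
\hat P\in\arg\min_{P\in{\rm cl}\,\mathcal M}D_{\rm KL}(P_{\rm emp}\|\bar P).
\end{equation}
Taking the closure ensures that a minimizer exists. Let $\|\cdot\|$ denote total variation distance.

\begin{corollary}
Let $N\ge18q^{6r}$. For almost every positive $\theta$ and every $\eta>0$, there is a $c>0$ such that, for all $L$,
\[
\min\bigl(\|\hat P-P_\theta\|,\|\hat P-P_{\theta^R}\|\bigr)<\eta
\]
with probability at least $1-(L+1)^{|\Omega_N|}e^{-cL}$.
\end{corollary}

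\begin{proof}
The family $\mathcal M$ is a semialgebraic manifold, and $\theta\mapsto P_\theta$ is a submersion onto it. The laws satisfying the conclusion of Theorem~\ref{main} at this $N$ form a semialgebraic subset. It has full measure by Fubini's theorem, and $P\mapsto\bar P$ is at most two-to-one on it.

The set $({\rm cl}\,\mathcal M)\setminus\mathcal M$ has smaller dimension than $\mathcal M$~\cite{BCR}, and so does its image under $P\mapsto\bar P$. Hence, for almost every $\theta$, the conclusion of the theorem extends to all $P'\in{\rm cl}\,\mathcal M$.

By compactness there is an $\epsilon>0$ such that $\|\bar P-\bar P_\theta\|\ge\epsilon$ for every $P\in{\rm cl}\,\mathcal M$ at distance at least $\eta$ from both $P_\theta$ and $P_{\theta^R}$. If $\hat P$ is such a law, then \eqref{select}, Pinsker's inequality and the triangle inequality give
\[
\epsilon\le\sqrt{2D_{\rm KL}(P_{\rm emp}\|\bar P_\theta)} .
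\]
By the method of types~\cite{DZ}, this has probability at most $(L+1)^{|\Omega_N|}e^{-L\epsilon^2/2}$.
\end{proof}

\section{The Binary Model: Rigidity and Degeneracy}\label{s6}

Let $q=2$, so that the observation is the number of ones. The example of Ref.~\cite{Ichiki} has $r=1$, $w(ab)=e^{J\delta_{ab}}$ and $\alpha=\beta=1$. Its one coupling can be read from the probability $\frac12(1+e^{-J})^{1-N}$ of seeing only zeros.

For general $r$, the variety $\Gamma$ is a curve and $\Delta(\theta)$ is a finite set of points. Equation~\eqref{split} alone would allow a second model to divide these points between its two ends. We now exclude this, completing Lemmas~\ref{regular} and~\ref{whole}.

\subsection{Finitely many bulk interactions}\label{s6a}

We first prove that (R4) holds generically. There are $2k$ edge weights, and each gauge orbit is closed and has dimension $k-1$. For the finiteness claim it suffices to find one point where the Jacobian of $w\mapsto D(1,z)$ has rank $k+1$. The fiber through a generic $w$ then has dimension $k-1$, and so is a finite union of orbits.

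We use a shift register of maximal period and the classical construction of cycles of all lengths from it~\cite{Golomb}. Identify $V$ linearly with the field of $k$ elements so that the register acts as multiplication by a primitive element $\gamma$. The two successors of a state $x$ are $\gamma x$ and $\gamma x+\varepsilon$, where $\varepsilon$ corresponds to $0^{r-1}1$. The edges $x\to\gamma x$, $x\neq0$, form a cycle of length $k-1$. Let $z^{\mathcal C}$ be its monomial.

For each of the $k-2$ states with $x\ne0$ and $\gamma x\ne\varepsilon$, the chord $x\to\gamma x+\varepsilon$ closes a shorter cycle. Its length $j$ satisfies
\[
\gamma^{-j}=1+\frac{\varepsilon}{\gamma x}.
\]
The right side takes every value other than $0$ and $1$ exactly once. The lengths are therefore $1,\dots,k-2$.

Give weight one to the long cycle and to the edge $10^{r-1}\to0^r$, and weight zero to all other edges. By the cycle expansion, the derivatives of $-D(1,z)$ at this point include:
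\begin{itemize}
\item monomials of degrees $1,\dots,k-2$, from the chords;
\item $z^{\mathcal C}$, of degree $k-1$, from an edge of the long cycle;
\item $z_0z^{\mathcal C}$, of degree $k$, from the edge $0^r\to0^{r-1}1$;
\item $z_0(1-z^{\mathcal C})$, from the loop at $0^r$.
\end{itemize}
The first $k$ have distinct degrees and are divisible by $z_1$, while the last is not divisible by $z_1$. So the rank is $k+1$.

For the genus, let $r\ge2$. Keep only a Hamiltonian cycle of total weight $c$ and the two loops, each of weight one. Then
\[
D(1,z)=(1-z_0)(1-z_1)-c(z_0z_1)^{k/2}.
\]
With $x=z_0z_1$ and $\xi=z_0-z_1$, this curve is isomorphic to
\[
\xi^2=(1+x-cx^{k/2})^2-4x .
\]
Substituting $x=s^2$ turns the right side into
\[
\bigl[(1-s)^2-cs^k\bigr]\bigl[(1+s)^2-cs^k\bigr].
\]
The factors are coprime and, for generic $c$, have simple nonzero roots. The curve is thus irreducible of genus $k/2-1\ge1$. Geometric genus cannot increase under specialization among reduced irreducible plane curves of a fixed degree~\cite{DH}. The generic genus is therefore positive, which completes Lemma~\ref{regular}. \qed

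The finiteness statement also limits the models compatible with a given rate function.

\begin{corollary}\label{rate}
For every $r$, almost every stationary binary Markov chain of order $r$ shares the rate function of its frequency of ones with only finitely many positive chains of that order.
\end{corollary}

\begin{proof}
For a positive stochastic $w$, the Legendre transform of the rate function is the logarithm of the Perron root of $T(1,e^h)$~\cite{DZ}. Equal rate functions give a common root of $D$ and $D'$ for every real $h$. As in Ref.~\cite{Pemmasani}, irreducibility then gives $D'=D$. Now apply (R4), noting that a gauge class contains at most one positive stochastic weight.
\end{proof}

\subsection{The zeros cannot be divided}\label{s6b}

We now prove Lemma~\ref{whole} for $q=2$ and $r\ge2$. By (R2), $\Gamma$ is smooth. Let $\bar\Gamma$ be its smooth completion.

The divisor class of $\Delta(\theta')$ on $\Gamma$ depends only on the gauge class of $w'$, since changing $\beta'$ multiplies $\ell'^{\mathsf T}\beta'$ by a rational function. By (R4), only finitely many classes occur. By \eqref{split}, we can write
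\[
\Delta(\theta')=B+A,\quad 0\le B\le\Delta(\theta),\quad 0\le A\le\Delta(\theta^R).
\]
There are finitely many choices of $A$, and $\bar\Gamma\setminus\Gamma$ is finite. So the class of $B$ on $\bar\Gamma$ lies in a countable set that depends only on $(w,\alpha)$.

The image of $\ell$ is an irreducible curve spanning $\mathbb P^{k-1}$. For generic $\beta$, the divisor $\Delta(\theta)$ is a complete hyperplane section, consisting of $d$ distinct points, where $d$ is the degree of the image. The monodromy group of a generic hyperplane section of such a curve is the full symmetric group~\cite[Ch.~III]{ACGH}. Hence, for $0<j<d$, the pairs $(\beta,B)$ with $B$ a $j$-point subset of $\Delta(\theta)$ form an irreducible finite cover of an open set of vectors $\beta$.

The class of $B$ is not constant on this cover. If it were, exchanging a point of $B$ with a point outside $B$ would make two distinct points linearly equivalent, which is impossible in positive genus. Each prescribed class therefore occurs only for $\beta$ in a proper algebraic set.

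Outside countably many such sets, $B=\Delta(\theta)$ or $B=0$. In the first case $\Delta(\theta')\ge\Delta(\theta)$. In the second, \eqref{split} gives $\Delta(\theta'^R)\ge\Delta(\theta)$. \qed

\subsection{Limits of identifiability}

The exceptional set in Theorem~\ref{main} is needed. Take $r\ge4$ and $P\propto e^{JM_s}$ with $J\ne0$, where $s$ is either $00011$ or $00101$. Neither word can overlap itself. Expanding over marked occurrences~\cite{GJ} gives, in both cases,
\[
\sum_x e^{JM_s(x)}z^x=\frac1{1-z_0-z_1-(e^J-1)z_0^3z_1^2},
\]
where $x$ runs over all finite words. The unordered laws thus agree for every $N$. Yet the probability of $0\cdots011$ relative to $0\cdots0$ is $e^J$ in the first model, and is $1$ in the second model and in its reflection.

The sample size must also grow exponentially with $r$, for any fixed $q$. The family $\mathcal M$ contains all positive Markov chains of order $r$, so its dimension is at least $q^{r+1}-1$. An unordered law has at most $(N+1)^{q-1}$ entries. Identifiability almost everywhere, even up to finitely many choices, therefore requires
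\[
N+1\ge q^{(r+1)/(q-1)}.
\]

\section{Conclusion}\label{s7}

For almost every finite-range model, the law of an unordered sample of one sufficiently large size determines the ordered law up to its direction. Large deviation selection can therefore recover both the explanatory observable and its macroscopic values from repeated unordered data. For a fixed alphabet, the sample size that guarantees identifiability is $e^{\Theta(r)}$.

The theorem assumes that the range is specified and that one boundary term is generic. Stationary chains are allowed as competing explanations, but their boundary terms are tied to the bulk weights. For them we have proved only the finiteness statement of Corollary~\ref{rate}, for binary labels. We do not claim that the exponent $6r$ is optimal, and we give no bound on the cost of computing \eqref{select}. It remains open whether the rate function alone determines a generic bulk interaction of arbitrary range up to reflection.

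\begin{thebibliography}{99}
\bibitem{Ichiki} A. Ichiki, Inferring microscopic explanatory structures from observational constraints via large deviations, arXiv preprint (February 2026).
\bibitem{Jaynes} E. T. Jaynes, Information theory and statistical mechanics, Phys. Rev. \textbf{106}, 620 (1957).
\bibitem{Pemmasani} A. Pemmasani, What the occupation law of a finite Markov chain determines: time reversal and principal minors, arXiv:2611.14587.
\bibitem{Loewy} R. Loewy, Principal minors and diagonal similarity of matrices, Linear Algebra Appl. \textbf{78}, 23 (1986).
\bibitem{GT} G. Gori and A. Trombettoni, Inverse Ising problem for one-dimensional chains with arbitrary finite-range couplings, arXiv:1109.5529.
\bibitem{PW} M. Pollicott and H. Weiss, Free energy as a dynamical invariant (or can you hear the shape of a potential?), Commun. Math. Phys. \textbf{240}, 457 (2003).
\bibitem{RFN} M. G. Rabbat, M. A. T. Figueiredo, and R. D. Nowak, Network inference from co-occurrences, IEEE Trans. Inf. Theory \textbf{54}, 4053 (2008).
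\bibitem{HS} T.-K. Huang and J. Schneider, Learning hidden Markov models from non-sequence data via tensor decomposition, Adv. Neural Inf. Process. Syst. \textbf{26}, 333 (2013).
\bibitem{vMM} P. van Moerbeke and D. Mumford, The spectrum of difference operators and algebraic curves, Acta Math. \textbf{143}, 93 (1979).
\bibitem{BS} Yu. M. Bruck and L. G. Sodin, On the ambiguity of the image reconstruction problem, Opt. Commun. \textbf{30}, 304 (1979).
\bibitem{Jouanolou} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et Applications} (Birkh\"auser, 1983), Theorem 6.3.
\bibitem{BMW} D. Bath, M. Musta\c{t}\u{a}, and U. Walther, Singularities of square-free polynomials, arXiv:2412.11309.
\bibitem{BM} W. D. Brownawell and D. W. Masser, Vanishing sums in function fields, Math. Proc. Cambridge Philos. Soc. \textbf{100}, 427 (1986).
\bibitem{FP} C. Fuchs and A. Peth\H{o}, Effective bounds for the zeros of linear recurrences in function fields, J. Th\'eor. Nombres Bordeaux \textbf{17}, 749 (2005).
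\bibitem{BCR} J. Bochnak, M. Coste, and M.-F. Roy, \emph{Real Algebraic Geometry} (Springer, 1998), Sec. 2.8.
\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed. (Springer, 1998), Secs. 2.1 and 3.1.
\bibitem{Golomb} S. W. Golomb, \emph{Shift Register Sequences} (Holden-Day, 1967).
\bibitem{DH} S. Diaz and J. Harris, Ideals associated to deformations of singular plane curves, Trans. Am. Math. Soc. \textbf{309}, 433 (1988).
\bibitem{ACGH} E. Arbarello, M. Cornalba, P. A. Griffiths, and J. Harris, \emph{Geometry of Algebraic Curves}, Vol. I (Springer, 1985).
\bibitem{GJ} I. P. Goulden and D. M. Jackson, An inversion theorem for cluster decompositions of sequences with distinguished subsequences, J. London Math. Soc. (2) \textbf{20}, 567 (1979).
\end{thebibliography}

\end{document}
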